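\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{A Star Product for the Noncommutative\\ M--Theory Five--brane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, to all orders, an associative star product for the noncommutative loop space that a $C$--field induces on the M--theory five--brane. The product acts on Wilson loops of smooth non--abelian gauge fields. It needs neither a compact direction nor a gauge choice, and it exists on every three--manifold with a volume form. It is hermitian and invariant under all volume preserving diffeomorphisms, and commutators with their generators receive no quantum corrections. On polynomial iterated integrals in flat space the series terminates, and on the modes of a wrapped string it reduces to the Moyal product.
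\end{abstract}

\section{Introduction}

The boundary of an open membrane on the M--theory five--brane is a closed string, and a background $C$--field makes the coordinates of this string noncommutative. Bergshoeff, Berman, van der Schaar and Sundell \cite{BBSS} found a decoupling limit in which only the Wess--Zumino term of the string survives. For a field strength $h$ along three spatial directions they derived the Dirac bracket
\begin{equation}
[X^a(\sigma),X^b(\sigma')]^D=-\frac1h\,\frac{\epsilon^{abc}X'^c(\sigma)}{|X'(\sigma)|^2}\,\delta(\sigma-\sigma')\ ,
\label{dirac}
\end{equation}
see also \cite{KS}. The corresponding bracket on a D--brane is constant and is quantised by the Moyal product \cite{SW}. For (\ref{dirac}) a star product was obtained in \cite{BBSS} only for a string wrapped on a compact direction, where a gauge choice makes the bracket constant. For the general case a path integral was proposed but not evaluated.

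The same bracket describes vortex filaments \cite{RR,MW}, and its prequantisation is well understood \cite{Bry}. Line integrals of one--forms along the loop generate volume preserving diffeomorphisms \cite{RR,MS,Pio}. For polynomials in these generators one can borrow a product from the enveloping algebra \cite{Gutt}, but this does not reach path ordered observables. Matsuo and Shibusa \cite{MS} noted that the generators become singular in the free field quantisation, and raised the problem of regularising them in a way that keeps rotational symmetry. S\"amann and Szabo \cite{SS} applied groupoid quantisation to the loop spaces of $\R^3$, $T^3$ and $S^3$. They recovered (\ref{dirac}), but explain that their construction remains incomplete for lack of a reparameterisation invariant measure. We know of no earlier all--orders quantisation of (\ref{dirac}) on path ordered observables.

In this paper we give such a quantisation. The Moyal product sends two plane waves to one plane wave. In the same way our product sends two Wilson loops to one Wilson loop,
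\begin{equation}
W_A\star W_{A'}=W_{A\diamond A'}\ ,\qquad
(A\diamond A')_c=A_c\otimes1+1\otimes A'_c+\frac\nu2\,\epsilon_{abc}B^a\otimes B'^b+\cdots\ ,
\label{intro}
\end{equation}
where $\nu=-i\hbar/h$ and $B,B'$ are the magnetic fields of $A,A'$. We show that the series can be completed by local terms, which involve no background structure other than the volume form, so that $\diamond$ is associative up to a gauge transformation. Closed loops do not see this transformation. Since only a volume form is used, the result also covers non--constant field strengths on any three--manifold.

The algebraic input is Drinfeld's theory of quasi--Lie bialgebras \cite{Dr}, and their quantisation by Enriquez and Halbout \cite{EH1,EH2}, which builds on that of Etingof and Kazhdan \cite{EK}. A relation between open membranes and quasi--Hopf algebras was anticipated by Hofman and Park \cite{HP}. The closest precedent for our method is the work of Bordemann, Enriquez and Hofer \cite{BEH}. They wrote the Pohlmeyer charges of the Nambu--Goto string as traces for a quasi--Lie bialgebra, defined on a free Lie algebra by a metric, and observed that quantising this structure quantises the traces. We take this idea from them. What is new here is the quasi--Lie bialgebra behind (\ref{dirac}), and the proof that its quantisation can be turned into a local, coordinate independent operation on gauge fields.

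Section II introduces the observables and states the result. In Section III we reduce the problem to one about a free algebra, which is solved in Section IV. In Section V we derive the properties of the star product, and Section VI discusses what is left open. Four appendices contain the algebraic details.

\section{The boundary string and its observables}

We label the three directions in (\ref{dirac}) by $a=1,2,3$. The variation of a reparameterisation invariant functional can be written as
\begin{equation}
\delta F=\oint\epsilon_{abc}\,\delta X^a\,dX^b\,V_F^c\ .
\end{equation}
Using $(X'\times V_F)\times(X'\times V_G)=\det(X',V_F,V_G)\,X'$ one finds
\begin{equation}
[F,G]^D=-\frac1h\{F,G\}\ ,\qquad \{F,G\}=\oint\epsilon_{abc}V_F^aV_G^b\,dX^c\ .
\label{pb}
\end{equation}
The metric has dropped out. Hence (\ref{pb}) makes sense on any three--manifold $M$ with a volume form $\omega$, the field strength being $h\omega$. By a chart we always mean one in which $\omega=dx^1dx^2dx^3$. Such charts cover $M$. Loops are piecewise smooth.

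A {\it gauge field} is a smooth one--form $A$ on $M$ with values in a finite dimensional unital associative complex algebra $E$. These fields only label observables, as momenta label plane waves. We put $\nabla_a=\partial_a+A_a$ and $B^c=\frac12\epsilon^{abc}[\nabla_a,\nabla_b]$, and define parallel transport by $\partial_\sigma U(\sigma_0,\sigma)=U(\sigma_0,\sigma)A_aX'^a$. A {\it trace} is any linear form $\tau$ on $E$ that vanishes on commutators. The Wilson loop and its variation are
\begin{equation}
W_A[X]=\tau\bigl(U(0,2\pi)\bigr)\ ,\qquad
V^c_{W_A}(\sigma)=\tau\bigl(U(0,\sigma)B^cU(\sigma,2\pi)\bigr)\ .
\label{wl}
\end{equation}
Let $\cW(M)$ be the set of these functionals, for all $E,A,\tau$. Direct sums and tensor products of gauge fields show that it is an algebra.

Taking $E=\C[s]/s^2$ and $A=s\xi$ we obtain $Q_\xi=\oint\xi$ for every ordinary one--form $\xi$. These functionals already separate oriented embedded loops. With $v_\xi=\curl\xi$ we have
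\begin{equation}
\{F,Q_\xi\}=L_\xi F\ ,\qquad \{Q_\xi,Q_\eta\}=\oint(v_\xi\times v_\eta)_c\,dX^c\ ,
\label{gen}
\end{equation}
where $L_\xi F$ is the variation of $F$ under the volume preserving flow $\delta X=v_\xi(X)$. The algebra $\cW(M)$ is larger than the one generated by the $Q_\xi$. For instance, it distinguishes the two cyclic orders in which three loops through a common point can be traversed.

On $\R^3$ we shall also use the space $\cP$ of {\it polynomial functionals}. These are the finite sums of iterated integrals $\int_{\sigma_1<\dots<\sigma_n}\xi_1\cdots\xi_n$ of polynomial one--forms that do not depend on the starting point of the loop. We shall see that $\cP\subset\cW(\R^3)$.

Our result is that for every $(M,\omega)$ there is a $\C[[\nu]]$--bilinear product $\star$ on $\cW(M)[[\nu]]$ with the following properties:
\begin{enumerate}
\item[i)] It is associative, has unit $1$, and $F\star G=FG+\frac\nu2\{F,G\}+O(\nu^2)$. The coefficient of $\nu^k$ involves finitely many derivatives of $F$ and $G$, at no more than $k$ points of the loop.
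\item[ii)] It is hermitian: $\overline{F\star G}=\bar G\star\bar F$, with $\bar\nu=-\nu$.
\item[iii)] It is invariant under all diffeomorphisms that preserve $\omega$.
\item[iv)] For all $F$ and $\xi$, $\ F\star Q_\xi-Q_\xi\star F=\nu\{F,Q_\xi\}=i\hbar[F,Q_\xi]^D$ exactly.
\item[v)] On $\R^2\times S^1$ it agrees with the Moyal product of \cite{BBSS} on exponentials of, and polynomials in, the modes of a wrapped string.
\item[vi)] For $F,G\in\cP$ the product lies in $\cP[\nu]$. Thus $\cP$ is an associative algebra for every finite value of $\hbar/h$.
\end{enumerate}

\section{Fusion of gauge fields}

\subsection*{Local covariants}

Let $T$ be the free real associative algebra on $e_1,e_2,e_3$, graded by word length, and let $L\subset T$ be the free Lie algebra. Put
\begin{equation}
D_a=[e_a,\cdot\,]\ ,\qquad B^c=\tfrac12\epsilon^{abc}[e_a,e_b]\ ,\qquad D_aB^a=0\ .
\end{equation}
The elements $D_{a_1}\cdots D_{a_n}B^c$ span the ideal $\kk=[L,L]$. They generate the subalgebra $K=U(\kk)$ of $T$, whose positive degree part $K_+$ starts in degree two. We write $\Delta_0$ for the usual coproduct, $\Delta_0e_a=e_a\otimes1+1\otimes e_a$. Derivations act on tensor products by the Leibniz rule, and $B_i$ denotes $B$ in the $i$--th tensor factor. We give $\nu$ degree $-3$.

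In a chart, a gauge field defines a homomorphism $\rho_A:e_a\mapsto\nabla_a$. It sends $K$ to $E$--valued functions, namely the polynomials in the magnetic field and its covariant derivatives. An element of $K^{\otimes n}$ is determined by its values at one point for all choices of $n$ gauge fields. Indeed, the constant field $A=e_adx^a$ in the truncated algebra $T/T_{>N}$ has $\rho_A(u)=u$ for $u\in K$.

Under a change of chart, $\nabla_a$ transforms as a covector and $B^c$ as a vector. Hence $\rho_A(u)(x)$ is replaced by $\rho_A(g_xu)(x)$, where $g_x$ is an automorphism of $K$ that preserves $\kk$ and does not depend on $A$. The $g_x$ are the transition functions of a bundle with fibre $K$. This bundle has the connection $\partial_a+D_a$, which $\rho_A$ turns into $[\nabla_a,\cdot\,]$.

We call a tensor, a bundle map or a connection built on this bundle {\it natural} if it has the same constant components in every chart. Examples are $D_a$, $B^c$ and
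\begin{equation}
(B_1\times B_2)_c=\epsilon_{abc}B^a\otimes B^b\ ,\qquad
\Omega=\epsilon_{abc}B^a\otimes B^b\otimes B^c\ .
\end{equation}
Linear changes of chart show that natural objects are $SL(3)$ covariant.

The elements of $K$ act on loop functionals as higher area derivatives, cf.\ \cite{GP}. For $F=W_A$ and $\sigma_1<\dots<\sigma_n$ define
\begin{equation}
F[u_1,\dots,u_n]=\tau\bigl(U(0,\sigma_1)\,\rho_A(u_1)\,U(\sigma_1,\sigma_2)\cdots\rho_A(u_n)\,U(\sigma_n,2\pi)\bigr)\ ,
\label{ins}
\end{equation}
with $\rho_A(u_i)$ evaluated at $X(\sigma_i)$. We claim that this depends linearly on the functional $F$, and not on its presentation by $(E,A,\tau)$.

To see this, let $\ell$ be a loop at the origin of $\R^3$, and let $S[\ell]=\sum_mS_m[\ell]$ be the transport of $e_adx^a$ around it, split by degree. The series $\log S[\ell]$ is a Lie series \cite{Chen} without a term of degree one, so $S_m[\ell]\in K$. These elements span $K$. Their span is a subalgebra, because loops can be concatenated and scaled independently. It contains every iterated bracket of the $e_a$, as the leading term for the corresponding iterated commutator of straight segments.

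Now iterate the identity $d(U\psi)=U\,\nabla_a\psi\,dX^a$, starting from $\psi=1$. This shows that the transport of $A$ around $x+t\ell$ has the Taylor series $\sum_mt^m\rho_A(S_m[\ell])(x)$. For $u_i=S_{m_i}[\ell_i]$ the expression (\ref{ins}) is therefore the Taylor coefficient of $\prod_it_i^{m_i}$ in $F$, evaluated on $X$ with the small loops $t_i\ell_i$ inserted at $\sigma_i$. This proves the claim.

\subsection*{The fusion rule}

Let $\alpha_a\in\nu(K_+\otimes K_+)[[\nu]]$ be any natural one--form. It defines a homomorphism $\Delta:T\to(T\otimes T)[[\nu]]$ and an operation on gauge fields by
\begin{equation}
\Delta e_a=\Delta_0e_a+\alpha_a\ ,\qquad
A\diamond A'=A\otimes1+1\otimes A'+(\rho_A\otimes\rho_{A'})(\alpha_a)\,dx^a\ .
\label{fus}
\end{equation}
Both factors in the last term are evaluated at the same point. The map $\Delta$ sends $K$ into $(K\otimes K)[[\nu]]$, and
\begin{equation}
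\rho_{A\diamond A'}(u)=(\rho_A\otimes\rho_{A'})(\Delta u)\ ,\qquad u\in K\ .
\label{rhofus}
\end{equation}
Indeed, by the Leibniz rule $\rho_A\otimes\rho_{A'}$ turns $\Delta B^c$ into the magnetic field of $A\diamond A'$, and $[\Delta e_a,\cdot\,]$ into its covariant derivative. This proves (\ref{rhofus}) on the generators of $K$.

We define $W_A\star W_{A'}=W_{A\diamond A'}$, using the trace $\tau\otimes\tau'$. The coefficient of $\nu^k$ is a Wilson loop for the algebra $E\otimes E'\otimes\C[\nu]/\nu^{k+1}$, so it lies in $\cW(M)$. Write $\alpha_a=\alpha_a'\otimes\alpha_a''$, with a sum understood. Expanding the transport in powers of $\alpha$ gives
\begin{equation}
F\star G=\sum_{n\ge0}\ \int\limits_{\sigma_1<\dots<\sigma_n}dX^{a_1}(\sigma_1)\cdots dX^{a_n}(\sigma_n)\,
F[\alpha'_{a_1},\dots,\alpha'_{a_n}]\,G[\alpha''_{a_1},\dots,\alpha''_{a_n}]\ .
\label{star}
\end{equation}
By the claim above this is a well defined bilinear operation on functionals. Each order in $\nu$ is a finite sum of convergent integrals. When (\ref{star}) is extended bilinearly over $\C[[\nu]]$, the rule $W_A\star W_{A'}=W_{A\diamond A'}$ holds for $\nu$--dependent gauge fields as well.

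\subsection*{Polynomial functionals}

Let $F\in\cP$. On loops at the origin we can substitute $X^a(\sigma)=\int_0^\sigma dX^a$ and order all integrations. This gives $F[X]=f(S[X])$, with $f$ a linear form on $K$ that vanishes above some degree $N$. Independence of the starting point gives $f(S[\ell]S[\ell'])=f(S[\ell']S[\ell])$, so $f$ is a trace. It also gives $F[X]=F[\gamma X\gamma^{-1}]$ for the segment $\gamma$ from $0$ to $X(0)$, since iterated integrals ignore retracing. Thus $f$ determines $F$.

Conversely, let $f$ be such a trace. Gauge transform $e_adx^a$ by $\exp(x^ae_a)$. The transport of the new field along a path equals $S$ of that path closed up by radial segments, so the new field takes values in $K_+/K_{>N}$. It is polynomial and nilpotent. Its Wilson loop for the trace $f$ is thus an element of $\cP$, and it corresponds to $f$.

Hence $\cP$ is the space of traces of bounded degree on $K$, and $\cP\subset\cW(\R^3)$. The operation $\diamond$ is gauge covariant, and it fuses two copies of $e_adx^a$ to $\Delta(e_a)dx^a$. In terms of traces the product is therefore
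\begin{equation}
f\star g=(f\otimes g)\circ\Delta\ .
\label{tr}
\end{equation}

\section{The quantisation}

We now look for an $\alpha$ that makes $\star$ associative. We first identify the classical structure and quote its quantisation. This gives a deformed algebra at each point of $M$. We then construct a covariant derivative and a magnetic field in the deformed algebra, and read off $\alpha$.

\subsection*{The classical structure}

A quasi--Lie bialgebra \cite{Dr} is a Lie algebra $\g$ with a cocycle $\delta:\g\to\Lambda^2\g$ and an element $\varphi\in\Lambda^3\g$ such that
\begin{equation}
\tfrac12\Alt(\delta\otimes\id)\delta(x)=x\cdot\varphi\ ,\qquad
\Alt(\delta\otimes\id\otimes\id)\varphi=0\ .
\label{qlb}
\end{equation}
Here $\Alt$ is the signed sum over permutations and the dot is the adjoint action. The twist $\g_f$ of $\g$ by $f\in\Lambda^2\g$ has the same bracket and
\begin{equation}
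\delta_f(x)=\delta(x)+x\cdot f\ ,\qquad
\varphi_f=\varphi+\tfrac12\Alt(\delta\otimes\id)f+O(f^2)\ .
\label{twist}
\end{equation}

A cocycle on the free Lie algebra $L$ can be prescribed freely on the generators. We take
\begin{equation}
\delta(e_c)=(B_1\times B_2)_c\ ,\qquad \varphi=-\Omega\ .
\label{delta}
\end{equation}
These data satisfy (\ref{qlb}), see Appendix A. They restrict to the ideal $\kk$, which is thus a quasi--Lie bialgebra too.

For the choice $\alpha=\nu B_1\times B_2$, the term of order $\nu$ in $\Delta$ is $\delta$, extended to $T$ as a derivation along $\Delta_0$. This has two consequences. By (\ref{rhofus}), the restriction of $\delta$ to $\kk$ is natural. By (\ref{pb}), (\ref{wl}), (\ref{star}) and (\ref{tr}), the Poisson bracket on $\cP$ is
\begin{equation}
\{f,g\}=(f\otimes g)\circ\delta\ .
\label{pbtr}
\end{equation}

\subsection*{The deformed algebra}

We use the following result of Enriquez and Halbout. For every real quasi--Lie bialgebra $\g$ there is a quasi--bialgebra $U_\nu(\g)$ on the space $U(\g)[[\nu]]$. In particular it has an associative unital product, a counit $\varepsilon$ and a coproduct $\Delta$ which are algebra homomorphisms, and an invertible $\Phi\in U_\nu(\g)^{\otimes3}$ with
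\begin{equation}
(\id\otimes\Delta)\Delta(u)=\Phi\,(\Delta\otimes\id)\Delta(u)\,\Phi^{-1}\ .
\label{coass}
\end{equation}
It can be chosen so that:
\begin{enumerate}
\item[a)] Modulo $\nu$ it is $U(\g)$. On $\g$ one has $\Delta-\Delta^{\op}=\nu\delta+O(\nu^2)$. Moreover $\Phi=1+O(\nu^2)$ and $\Alt\Phi=\nu^2\varphi+O(\nu^3)$.
\item[b)] For each $f\in\Lambda^2\g$ there are an algebra isomorphism $i_f:U_\nu(\g_f)\to U_\nu(\g)$ and an invertible $F_f$ such that $(i_f\otimes i_f)\Delta(u)=F_f\,\Delta(i_fu)\,F_f^{-1}$, with $i_0=\id$ and $F_0=1$.
\item[c)] There are a ring automorphism $\Theta$, equal to the identity modulo $\nu$, and an element $J=1+O(\nu^2)$ such that $\Theta(\nu)=-\nu$, $\Theta^2=\id$ and $(\Theta\otimes\Theta)\Delta(u)=J\,\Delta^{\op}(\Theta u)\,J^{-1}$.
\item[d)] All these data are universal. That is, with $U(\g)$ identified with $S(\g)$, their coefficients of $\nu^k$ are fixed expressions in the bracket, $\delta$, $f$ and $\varphi$. These expressions have weight $k$, where the four ingredients have weights $0,1,1,2$. Applying $\varepsilon$ to one factor of $\Phi$, $F_f$ or $J$ gives $1$.
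\end{enumerate}
The existence of a universal quantisation with a) follows from Theorem 1.1 of \cite{EH1}. Property b) is proved for every universal quantisation in Section 5 of that paper; the normalisation at $f=0$ is reached by composing with the inverse of $(i_0,F_0)$. Property c) is deduced from \cite{EH1,EH2} in Appendix C.

We put $K_\nu=U_\nu(\kk)$. The transition functions $g_x$ preserve the bracket, $\delta$ and $\varphi$. By d), the product of $K_\nu$ and $\varepsilon,\Delta,\Phi,\Theta,J$ are therefore natural. They have degree zero, since $\nu\delta$ and $\nu^2\varphi$ do.

We shall need two facts about $K$, which are proved in Appendix B:
\begin{enumerate}
\item[(C)] An element of $K^{\otimes n}$ that commutes with the diagonal copy of $\kk$ is a scalar.
\item[(I)] A derivation of $K$ with values in $[K,K]$ is inner.
\end{enumerate}
By induction on the order in $\nu$, (C) also holds in $K_\nu^{\otimes n}$ for any deformation of the diagonal embedding. Note that a scalar of positive degree is zero.

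\subsection*{The covariant derivative}

The derivation $D_a$ of $\kk$ does not preserve $\delta$ and $\varphi$. With $f_a=\delta(e_a)\in\Lambda^2\kk$, the cocycle condition and (\ref{qlb}) give
\begin{equation}
D_a\delta(y)-\delta(D_ay)=y\cdot f_a\ ,\qquad D_a\varphi=\tfrac12\Alt(\delta\otimes\id)f_a\ .
\end{equation}
Comparing with (\ref{twist}), we see that modulo $t^2$ the map $1+tD_a$ is an isomorphism from $\kk$ to its twist by $tf_a$. By d) it is also an isomorphism of the quantisations. We compose it with $i_{tf_a}$ and differentiate at $t=0$. This shows that
\begin{equation}
\tilde D_a=D_a+\frac{d}{dt}\,i_{tf_a}\Big|_{t=0}=D_a+O(\nu)
\end{equation}
is a derivation of $K_\nu$ of degree one, and that
\begin{equation}
\Delta(\tilde D_au)=\tilde D_a\Delta(u)+[\alpha_a,\Delta(u)]
\label{cod}
\end{equation}
with $\alpha_a=-\frac{d}{dt}F_{tf_a}|_{t=0}=O(\nu)$, also of degree one. The difference $\tilde D_a-D_a$ is universal and linear in the natural one--form $f_a$. Hence $\tilde D_a$ is a natural connection.

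By c), the connection $\Theta\tilde D_a\Theta$ has the same properties, with another $\alpha_a$. We replace $\tilde D_a$ by the average of the two, so that it commutes with $\Theta$.

Since $\varepsilon$ vanishes in positive degree, $\varepsilon\tilde D_a=0$. Applying $\varepsilon$ to one factor of (\ref{cod}) and using (C) gives
\begin{equation}
(\varepsilon\otimes\id)\alpha_a=(\id\otimes\varepsilon)\alpha_a=0\ .
\label{cou}
\end{equation}
By (C) again, (\ref{cod}) and (\ref{cou}) determine $\alpha_a$, which is therefore natural.

\subsection*{The magnetic field}

The central step is to show that the curvature $Z^c=\frac12\epsilon^{abc}[\tilde D_a,\tilde D_b]$ is an inner derivation. Suppose that for some $k\geq1$
\begin{equation}
Z^c=\ad b^c+\nu^kY^c+O(\nu^{k+1})\ ,
\label{ind}
\end{equation}
where $b^c\in K_\nu$ has degree two and is $SL(3)$ covariant. For $k=1$ this holds with $b^c=B^c$. Then the $Y^c$ are derivations of $K$ of degree $2+3k$, and they form an $SL(3)$ vector.

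The algebra $K$ is free (Appendix B). Lifting its generators gives an algebra isomorphism $K[[\nu]]\cong K_\nu$, so every trace on $K$ lifts to a trace on $K_\nu$. The traces on $K_\nu$ are closed under the product $(f\otimes g)\circ\Delta$, whose commutator is $\nu\{f,g\}+O(\nu^2)$ by a) and (\ref{pbtr}). Equation (\ref{cod}) shows that $f\mapsto f\circ\tilde D_a$ is a derivation of this product. Hence so is $f\mapsto f\circ Z^c$. Traces annihilate $\ad b^c$, so the leading order of this statement says that $f\mapsto f\circ Y^c$ is a derivation of the Poisson bracket on $\cP$.

This derivation lowers the degree by at least five. It therefore kills the $Q_\xi$ for which $\xi$ has quadratic coefficients, as these have degree three. By (\ref{gen}) those $Q_\xi$ generate the action of $\mathfrak{sl}(3)$ on $\cP$. Each of the three maps $f\mapsto f\circ Y^c$ thus commutes with $\mathfrak{sl}(3)$. Since they also form a vector, they vanish.

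All homogeneous traces now annihilate the image of $Y^c$, which consequently lies in $[K,K]$. By (I), $Y^c=\ad y^c$ with $y^c\in K_+$. By (C) the element $y^c$ is unique, so it is covariant and has degree $2+3k$. Replacing $b^c$ by $b^c+\nu^ky^c$ advances (\ref{ind}) by one order. In the limit we obtain
\begin{equation}
[\tilde D_a,\tilde D_b]=\epsilon_{abc}\ad\tilde B^c\ ,\qquad
\tilde B^c=B^c+O(\nu)\ ,\qquad \tilde D_c\tilde B^c=0\ .
\label{curv}
\end{equation}
The last equation holds because $\tilde D_c\tilde B^c$ has degree three and is central, by the Jacobi identity. The first equation and $\varepsilon(\tilde B^c)=0$ determine $\tilde B^c$. It is therefore natural and fixed by $\Theta$.

\subsection*{The coproduct}

By (\ref{curv}), the rules $[e_a,u]=\tilde D_au$ and $[e_a,e_b]=\epsilon_{abc}\tilde B^c$ make $K_\nu\oplus\R^3$ a Lie algebra. As $L$ is free, we obtain an algebra homomorphism
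\begin{equation}
K[[\nu]]\to K_\nu\ ,\qquad D_{a_1}\cdots D_{a_n}B^c\mapsto\tilde D_{a_1}\cdots\tilde D_{a_n}\tilde B^c\ .
\end{equation}
It is the identity modulo $\nu$, and hence an isomorphism. It is natural, being the unique homomorphism that carries $(D,B)$ to $(\tilde D,\tilde B)$. We use it to identify the two algebras. Then $\tilde D=D$, $\tilde B=B$, and $\Theta$ is simply $\nu\mapsto-\nu$. By (\ref{cou}), $\alpha_a\in\nu(K_+\otimes K_+)[[\nu]]$.

Now set $\Delta e_a=\Delta_0e_a+\alpha_a$, as in (\ref{fus}). Equation (\ref{cod}) reads $[\Delta e_a,\Delta u]=\Delta[e_a,u]$ for $u\in K$. It follows that $\frac12\epsilon^{abc}[\Delta e_a,\Delta e_b]-\Delta B^c$, which lies in $(K\otimes K)[[\nu]]$, commutes with $\Delta(K)$. It vanishes by (C). So the coproduct of $K_\nu$ is the restriction of the homomorphism (\ref{fus}).

The two sides of (\ref{coass}) now define homomorphisms on $T$ that agree on $K$. Since $[e_a,K]\subset K$, the difference of their values on $e_a$ commutes with the image of $K$. This difference lies in $K^{\otimes3}[[\nu]]$ and has degree one, so it vanishes by (C). The same argument applies to the relation in c).

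Altogether we have found a natural $\alpha$ of degree one, and natural $\Phi$ and $J$, such that on all of $T$
\begin{equation}
(\id\otimes\Delta)\Delta=\Phi\,\bigl((\Delta\otimes\id)\Delta\bigr)\,\Phi^{-1}\ ,\qquad
\Delta\big|_{\nu\to-\nu}=J\,\Delta^{\op}J^{-1}\ .
\label{main}
\end{equation}
Appendix D shows that, without losing these properties, the lowest orders can be brought to the form
\begin{align}
\alpha&=\frac\nu2\,B_1\times B_2+\frac{\nu^2}{12}\,(B_1-B_2)\times\curl(B_1\times B_2)+O(\nu^3)\ ,\label{alpha}\\
\Phi&=1-\frac{\nu^2}{6}\,\Omega+O(\nu^3)\ .\label{phi}
\end{align}
Here the curl is taken with $D_a$, and products within one tensor factor are symmetrised.

\section{The star product}

We define $\star$ by (\ref{star}) with this $\alpha$. Take three gauge fields and let $\rho=\rho_A\otimes\rho_{A'}\otimes\rho_{A''}$. By (\ref{rhofus}),
\begin{align}
(A\diamond A')\diamond A''&=A+A'+A''+\rho\bigl(\alpha\otimes1+(\Delta\otimes\id)\alpha\bigr)\ ,\nonumber\\
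A\diamond(A'\diamond A'')&=A+A'+A''+\rho\bigl(1\otimes\alpha+(\id\otimes\Delta)\alpha\bigr)\ .
\end{align}
The first equation of (\ref{main}), evaluated on $e_a$, says that these two fields differ by the gauge transformation $\rho(\Phi)$. Since $\Phi$ is natural, $\rho(\Phi)$ is a single valued function on $M$. The two Wilson loops are therefore equal, and $\star$ is associative. The rest of i) follows from (\ref{star}), (\ref{cou}) and (\ref{alpha}).

In the same way, the second equation of (\ref{main}) shows that reversing the sign of $\nu$ exchanges $F\star G$ and $G\star F$. As $\alpha$ is real, this gives ii). A diffeomorphism that preserves $\omega$ maps charts to charts, so the naturality of $\alpha$ gives iii).

It remains to treat the generators of diffeomorphisms, the wrapped string and the polynomial functionals. The first two need the form of $\alpha$ on ordinary one--forms $\xi,\eta$. At each order, $\alpha_aX'^a$ is then an $SL(3)$ invariant polynomial in $X'$ and in the derivatives of $v_\xi$ and $v_\eta$. It is linear in $X'$ and contains each field at least once. By complete reducibility it extends to an invariant of vector fields that need not be divergence free. By the first fundamental theorem \cite{Weyl} it is a sum of complete contractions. We may assume that no term contains both $\epsilon_{abc}$ and $\epsilon^{abc}$.

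\subsection*{Volume preserving diffeomorphisms}

Consider the part of $\alpha_aX'^a$ that is bilinear in $v_\xi$ and $v_\eta$. Since $\alpha$ has degree one, the coefficient of $\nu^k$ contains $3k-3$ derivatives. A tensor $\epsilon^{abc}$ would antisymmetrise two derivatives of the same field, so it does not occur. Every derivative is thus contracted with one of $v_\xi$, $v_\eta$ and $X'$, which requires $k\le2$. By (\ref{alpha}) there is no bilinear term for $k=2$. Hence
\begin{equation}
Q_\xi\star Q_\eta=Q_\xi Q_\eta+\frac\nu2\{Q_\xi,Q_\eta\}
\label{qq}
\end{equation}
holds exactly.

To prove iv) we may take $\xi$ real and compactly supported, since only its values near the loop matter. By iii), $L_\xi$ is a derivation of $\star$. Therefore so is
\begin{equation}
R_\xi F=\frac1\nu\,(F\star Q_\xi-Q_\xi\star F)-L_\xi F\ .
\end{equation}
By (\ref{qq}) it kills every $Q_\eta$, and so it commutes with taking the star commutator with $Q_\eta$. Suppose that $\nu^k$ is the lowest order at which some $R_\xi$ is non--zero. The coefficient $R^{(k)}_\xi$ then commutes with every $L_\eta$. On the other hand, for real compactly supported $\eta$, iii) gives
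\begin{equation}
[L_\eta,R_\xi]=R_{\mathcal{L}_{v_\eta}\xi}\ ,
\end{equation}
where $\mathcal{L}$ is the Lie derivative. So $R^{(k)}$ vanishes on all such Lie derivatives. These span the compactly supported one--forms. Indeed, for a function $\chi$ with compact support in a chart,
\begin{equation}
\chi\,dx^3=\mathcal{L}_{x^3\partial_1}(\chi\,dx^1)-\mathcal{L}_{\partial_1}(x^3\chi\,dx^1)\ ,
\end{equation}
and similarly for the other components. Near the support of $\chi$ both vector fields are curls of compactly supported one--forms. A partition of unity now gives $R^{(k)}=0$. Thus no lowest order exists, and iv) follows.

\subsection*{The wrapped string}

Let $M=\R^2\times S^1$ with $x^3\sim x^3+2\pi R$. For a string that winds $N$ times we pass to the $N$--fold cover, which replaces $R$ by $NR$. In the gauge $X^3=R\sigma$ the modes of $X^I$, $I=1,2$, are
\begin{equation}
Q_\xi=R\int d\sigma\,p_IX^I\ ,\qquad \xi=p_I(x^3)\,x^I\,dx^3\ ,\qquad v_\xi=(p_2,-p_1,0)\ .
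\end{equation}
Let $\eta$ be a second such form, with coefficients $q_I$. In a non--zero contraction all derivatives point along $x^3$, while all the vectors $v$ lie in the $12$--plane. Hence $\epsilon^{abc}$ cannot occur, no $v$ can be contracted with a derivative, and no $\epsilon_{abc}$ can hold three $v$'s. Every $v$ must share an $\epsilon_{abc}$ with $X'$. This leaves exactly two $v$'s and no derivatives, so only the first term of (\ref{alpha}) survives:
\begin{equation}
e^{Q_\xi}\star e^{Q_\eta}=\exp\Bigl(\frac\nu2\oint\epsilon^{IJ}p_Iq_J\,dX^3\Bigr)\,e^{Q_\xi+Q_\eta}\ .
\end{equation}
On these exponentials, and by differentiation on polynomials in the modes, the product is therefore
\begin{equation}
F\star G=\exp\Bigl(-\frac{i\hbar}{2hR}\int d\sigma\,\epsilon^{IJ}\frac{\delta}{\delta X^I(\sigma)}\frac{\delta}{\delta Y^J(\sigma)}\Bigr)F[X]\,G[Y]\Big|_{Y=X}\ .
\end{equation}
This is the Moyal product of \cite{BBSS} with the factor $i\hbar$ restored, which proves v).

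\subsection*{Finite field strength}

The coefficient of $\nu^k$ in $\Delta$ raises the word length by $3k$. If $F,G\in\cP$ are homogeneous in $X$ of degrees $m$ and $n$, then by (\ref{tr}) the coefficient of $\nu^k$ in $F\star G$ is an element of $\cP$ of degree $m+n-3k$. It vanishes for $3k>m+n$. This proves vi).

\section{Discussions}

We have quantised the loop space bracket of the five--brane on the algebra of Wilson loops. The product keeps reparameterisation invariance and all volume preserving diffeomorphisms. Thus the conflict between regularisation and symmetry raised in \cite{MS} does not arise for the algebra of observables. As no metric is used, the construction applies equally to the three Lorentzian directions of a generic constant field strength on the five--brane.

The fusion of gauge fields is itself not associative. For open Wilson lines the two bracketings differ by the factor $\rho(\Phi)$ at the end points. By (\ref{phi}) its leading correction is the volume form evaluated on three magnetic fields. This is a precise sense in which the $C$--field gives a non--associative structure at points and an associative one on closed loops.

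The result has several limits. We have given $\alpha$ in closed form only through second order. The higher terms are built from a Drinfeld associator and further choices, and we have not classified the resulting products. Outside $\cP$ the product is in general a formal series. Metric dependent functionals, such as the length of the loop, have not been treated, nor has the null field strength of the infinite momentum frame. We have not constructed a Hilbert space representation, and we have not shown that (\ref{star}) equals the path integral proposed in \cite{BBSS}. Deriving $\alpha$ from that path integral, as was done for Kontsevich's product in \cite{CF}, might give the higher coefficients as configuration space integrals.

\appendix

\section{The quasi--Lie bialgebra}

Here we verify that (\ref{delta}) satisfies (\ref{qlb}). Elements in different tensor factors commute, so ordinary vector algebra applies to $B_1,B_2,B_3$. The cocycle condition gives $\delta B^a=\epsilon^{abc}D_b\,\delta(e_c)$. Using $D_aB^a=0$ this becomes
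\begin{equation}
\delta B=B_1\circ B_2\ ,\qquad u\circ v:=\curl(u\times v)=(v\cdot D)u-(u\cdot D)v\ .
\label{dB}
\end{equation}
Put $P_1=B_1\times(B_2\circ B_3)$, and define $P_2,P_3$ by cyclic permutation. We claim that
\begin{equation}
(P_1+P_2+P_3)_c=D_c\Omega\ .
\label{jac}
\end{equation}
Let $p$ denote the derivative acting on $B_1$ alone. The terms on the left that contain $p$ are $(p\cdot B_2)\,B_3\times B_1+(p\cdot B_3)\,B_1\times B_2$. We may add $(p\cdot B_1)\,B_2\times B_3=0$, and the sum is then $p\det(B_1,B_2,B_3)$ by Cramer's rule. The other two factors are treated in the same way, which proves (\ref{jac}).

Now $(\delta\otimes\id)\delta(e)=(B_1\circ B_2)\times B_3=-P_3$ is antisymmetric in the first two factors. Hence $\frac12\Alt$ of it is the cyclic sum $-D\Omega=e\cdot\varphi$. Both sides of the first equation in (\ref{qlb}) are cocycles in $x$, so it holds on all of $L$. By (\ref{dB}), the left side of the second equation is proportional to
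\begin{equation}
\epsilon_{abc}\,D_dB^a\wedge B^d\wedge B^b\wedge B^c=2\,D_aB^a\wedge B^1\wedge B^2\wedge B^3=0\ .
\end{equation}

\section{Two properties of the algebra of covariants}

By the Shirshov--Witt theorem \cite{Reu}, $\kk$ is a free Lie algebra on homogeneous generators, and $K$ is the free associative algebra on the same generators. There are infinitely many of them, because abelian gauge fields annihilate $[\kk,\kk]$ but not the elements $(D_1)^nB^3$. In this appendix, letters and words refer to these generators.

To prove (C), choose a letter $z$ that does not occur in $y\in K^{\otimes n}$. In the commutator of $y$ with the diagonal copy of $z$, the terms with $z$ in the $j$--th factor must vanish separately. A combination of words without $z$ commutes with $z$ only if it is a scalar. So $y$ is scalar in every factor.

Property (I) is known; see Proposition C.3 of \cite{Rel}, and \cite{AKKN} for related arguments. We include a proof. Write $|u|$ for the class of $u$ in $K/[K,K]$, which has the cyclic words as a basis. Let $Y$ be a derivation with $|Yu|=0$ for all $u$. Below, $n$ exceeds the length of all the fixed words involved.

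For a letter $x$ we have $0=|Y(x^{n+1})|=(n+1)|Y(x)x^n|$. Modulo $[K,x]$, the element $Y(x)$ is a combination of powers of $x$ and of words that begin with another letter. For these words $m$ the cyclic words $|mx^n|$ are distinct. Hence $Y(x)=[w_x,x]$ for some $w_x$.

For two letters $x,y$ put $w=w_x-w_y$. Then
\begin{equation}
0=|Y(x^ny^n)|=|w\,x^ny^n|-|w\,y^nx^n|\ .
\end{equation}
Suppose a word $m$ of $w$ contains a third letter. In $|mx^ny^n|$ the long run of $x$ is followed immediately by the long run of $y$, and this cyclic word determines $m$. In $|m'y^nx^n|$, with a third letter in $m'$, the long run of $x$ is not followed immediately by that of $y$. So $m$ cannot cancel, and $w_x-w_y$ involves only $x$ and $y$.

Fix $x$ and subtract $\ad w_x$ from $Y$, so that $w_x=0$. Then $w_y$ involves only $x,y$, while $w_y-w_z$ involves only $y,z$. A word of $w_y$ that contains $x$ must therefore occur in $w_z$ with the same coefficient, and so it is a power of $x$. Thus $w_y=q(x)+q_y(y)$ with polynomials $q,q_y$, where $q$ does not depend on $y$. It follows that $Y=\ad q(x)$.

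\section{The reality condition}

Property c) of Section IV rests on two published results. The first is Theorem 1.1 of \cite{EH1}: setting $\varphi=0$ gives a bijection from universal quantisations of quasi--Lie bialgebras, up to universal isomorphism and twist, to universal quantisations of Lie bialgebras, up to universal isomorphism. The second is from \cite{EH2}: for an even associator, the Etingof--Kazhdan quantisation of $(\g,-\delta)$ is universally isomorphic to the coopposite of that of $(\g,\delta)$.

We choose $U_\nu$ so that it restricts to the Etingof--Kazhdan quantisation for an even real associator. Replace $(\Delta,\Phi)$ by $(\Delta^{\op},(\Phi^{321})^{-1})$ and $\nu$ by $-\nu$. The result is again a universal quantisation of $(\delta,\varphi)$. By the second result it has the same restriction, up to isomorphism. By the first it is related to $U_\nu$ by a universal isomorphism and a twist.

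Composing that isomorphism with $\nu\mapsto-\nu$ gives $\Theta$ and $J$. Modulo $\nu$, $\Theta$ is an algebra automorphism built from the bracket alone. It therefore fixes $\g$ and is the identity. A universal expression with no inputs must contain $\varphi$, so $J=1+O(\nu^2)$.

It remains to make $\Theta$ an involution. The automorphism $N=\Theta^2$ obeys $(N\otimes N)\Delta(u)=I\,\Delta(Nu)\,I^{-1}$ with $I=(\Theta\otimes\Theta)(J)\,J^{21}$. For integers $n\ge0$ it follows that
\begin{equation}
(N^n\otimes N^n)\Delta(u)\,I_n=I_n\,\Delta(N^nu)\ ,\qquad
I_n=\mathcal{T}^n(1)\ ,\qquad \mathcal{T}(y)=(N\otimes N)(y)\,I\ .
\label{pow}
\end{equation}
Both $N$ and $\mathcal{T}$ are the identity modulo $\nu$. By the binomial formula, $N^n$ and $I_n$ are polynomial in $n$ at each order in $\nu$. So (\ref{pow}), the multiplicativity of $N^n$ and the normalisation of $I_n$ hold for all real $n$. The automorphism $N^{-1/2}$ commutes with $\Theta$. Hence $\Theta N^{-1/2}$ is a universal involution, and it satisfies c) with the twist $(\Theta\otimes\Theta)(I_{-1/2})\,J$.

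\section{The second order}

We derive (\ref{alpha}) and (\ref{phi}). The term of order $\nu$ in $\alpha$ has word length four and lies in $K_+\otimes K_+$. By $SL(3)$ covariance it is a multiple of $B_1\times B_2$. Property a) and (\ref{dB}) fix the coefficient to be $\frac12$.

Let $\beta$, $J_2$ and $\Phi_2$ be the coefficients of $\nu^2$ in $\alpha$, $J$ and $\Phi$. The second equation of (\ref{main}) gives $\beta-\beta^{\op}=[J_2,\Delta_0e]$. We conjugate $\Delta$ by the natural twist $1-\frac12\nu^2J_2$. This makes $\beta$ symmetric. It preserves (\ref{main}), with new $\Phi$ and $J$, and it does not change $\Alt\Phi_2$. The element $\Phi_2$ lies in $K_+^{\otimes3}$, has word length six and is invariant, so it is a multiple of $\Omega$. Then $\Alt\Phi_2=-\Omega$ gives (\ref{phi}).

Define $d\beta=\beta\otimes1+(\Delta_0\otimes\id)\beta-(\id\otimes\Delta_0)\beta-1\otimes\beta$. Since $\Delta B=B_1+B_2+\frac\nu2B_1\circ B_2+O(\nu^2)$, the first equation of (\ref{main}) at order $\nu^2$ reads
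\begin{equation}
d\beta=\tfrac14(P_1+P_3)+D\Phi_2=\tfrac1{12}(P_1-2P_2+P_3)\ ,
\end{equation}
where we used (\ref{jac}). With symmetrised products, $d$ maps $B_1\times(B_1\circ B_2)$ to $P_1-P_2$, and $-B_2\times(B_1\circ B_2)$ to $P_3-P_2$. Hence
\begin{equation}
\beta^0=\tfrac1{12}(B_1-B_2)\times(B_1\circ B_2)
\end{equation}
is a natural symmetric solution.

The difference $\beta^0-\beta$ is a symmetric two--cocycle of the coalgebra $K\cong S(\kk)$. The second cohomology of this coalgebra is $\Lambda^2\kk$, detected by antisymmetrisation \cite{Dr}. Therefore $\beta^0-\beta=\Delta_0r-r\otimes1-1\otimes r$ for some $r_a\in K_+$. This $r_a$ is unique if its component in $S^1(\kk)$ vanishes, and it is then natural and has word length seven. The change of generators $e_a\mapsto e_a+\nu^2r_a$ is natural, preserves $K[[\nu]]$ and is even in $\nu$. It thus preserves (\ref{main}), and it replaces $\beta$ by $\beta^0$.

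\end{document}
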